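\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\rm D}_h}
\newcommand{\well}{\widetilde{\ell}}

\begin{document}

\title[Decay rates of potentials with zero eigenvalues]
{A short proof of the decay rates of potentials for non-local Schr\"odinger operators with zero eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascione and L\H orinczi found the rate at which a potential decays at infinity when, added to a regularly
varying complete Bernstein function of the Laplacian, it generates a zero-energy eigenfunction with a power
tail. We give a short and self-contained proof of their theorem. It consists of one estimate on the heat
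semigroup, integrated against the L\'evy measure. The jump kernel does not appear, all three decay regimes are
treated at once, and neither completeness nor regular variation is needed. The same argument gives the rate for
exponentially light L\'evy measures. As a complement, we show that in the regularly varying case the rates are
sharp, and we locate the exponent at which the sign of the potential at infinity changes.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper is concerned with the following question. Let $\Phi$ be a Bernstein function with L\'evy measure
$\mu$, and let $\varphi>0$ be a function on $\R^d$ which decays like $|x|^{-2\kappa}$ and solves
\begin{equation}\label{eveq}
\Phi(-\Delta)\varphi+V\varphi=0 .
\end{equation}
How fast does the potential $V$ decay at infinity? Since $\Phi(-\Delta)=\int_{(0,\infty)}(1-e^{t\Delta})\mu(dt)$,
the function to be estimated is
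\begin{equation}\label{Veq}
V(x)=\frac{1}{\varphi(x)}\int_{(0,\infty)}\big(e^{t\Delta}\varphi(x)-\varphi(x)\big)\,\mu(dt).
\end{equation}
The answer is due to Ascione and L\H orinczi \cite{AL}, and our purpose is to derive it in a simpler way. We
begin with the background, and then describe the results and the method.

\medskip
\noindent
\textbf{Potentials with zero eigenvalues.}
A solution of \eqref{eveq} is an eigenfunction at the bottom of the continuous spectrum if it is square
integrable, and is called a resonance otherwise. Explicit examples were given in \cite{LS} for
$(-\Delta)^{1/2}$, and by J\"ah and L\H orinczi for $(-\Delta)^{\alpha/2}$, $0<\alpha<2$, see
\cite[Sect.~1]{AL}. The opposite problem, of finding the decay of $\varphi$ from that of $V$, was studied by
path integration in \cite{KL}.

The central result of the general theory in \cite{AL} is its Theorem 4.3 (we use the numbering of the arXiv
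version of May 2020). Let $\Phi$ be a complete Bernstein function with $\Phi(u)\sim u^{\alpha/2}\ell(u)$ as
$u\downarrow0$, where $0<\alpha<2$ and $\ell$ is slowly varying at zero, and put $\well(r)=\ell(1/r)$. The
theorem says that, under a bound on the second differences of $\varphi$,
\begin{equation}\label{ALrates}
V(x)=
\begin{cases}
O\big(|x|^{-\alpha}\,\well(|x|^2)\big) & \text{if } 0<\kappa<\frac d2,\\[2pt]
O\big(|x|^{-\alpha}\,\well(|x|^2)\log|x|\big) & \text{if } \kappa=\frac d2,\\[2pt]
O\big(|x|^{2\kappa-d-\alpha}\,\well(|x|^2)\big) & \text{if } \frac d2<\kappa<\frac{d+\alpha}{2}.
\end{cases}
\end{equation}
The proof there starts from a Tauberian theorem for the density of $\mu$. With Potter's bounds this gives the
asymptotics of the jump kernel $j$ of the operator, and then of the tails, truncated second moments and $L^p$
norms of $j$. These are used to estimate a singular integral, separately for $\kappa>\frac d2$ and
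$\kappa\le\frac d2$.

\medskip
\noindent
\textbf{Related estimates on non-local operators.}
For the fractional Laplacian, whose kernel is explicit, the three regimes in \eqref{ALrates} appear already in a
lemma of Bonforte and V\'azquez \cite[Lem.~2.1]{BV}, together with a lower bound for $\kappa>\frac d2$; see also
\cite[Lem.~A.1]{G} for asymptotics. For general operators it is known that the kernel can be bounded by the
symbol with no scaling assumption. The bound $j(r)\le Cr^{-d}\Phi(r^{-2})$ is \cite[Lem.~3.1]{KSV} for complete
Bernstein functions. In \cite[Sect.~2]{BGR} it is proved for all isotropic unimodal L\'evy measures, along with
a comparison of the symbol with Pruitt's function \cite{P}. One could shorten the proof in \cite{AL} by
importing these results. The argument below needs none of them, although its two estimates are fixed-time
counterparts of these two bounds. Treating near and distant points separately, as in \cite{BV,AL}, is a standard
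device, and so is studying a non-local operator through the heat semigroup \cite{S}.

\medskip
\noindent
\textbf{Outline of results.}
Our observation is that the right estimate is linear in $\mu$, so that it can be proved for each fixed $t$ in
\eqref{Veq}, where only a Gaussian integral is involved. Write
\begin{equation}\label{weight}
w_\kappa(r)=
\begin{cases}
1 & \text{if } \kappa<\frac d2,\\
\log r & \text{if } \kappa=\frac d2,\\
r^{2\kappa-d} & \text{if } \kappa>\frac d2.
\end{cases}
\end{equation}
\begin{trivlist}
\item[\; (1)]
\emph{Decay rates.}
Theorem \ref{main} gives $V(x)=O\big(\Phi(|x|^{-2})\,w_\kappa(|x|)\big)$ for every L\'evy measure and every
$\kappa>0$. Its proof takes half a page and cites no other result. Substituting the asymptotics of $\Phi$ gives
\eqref{ALrates} (Corollary \ref{regvar}). Changing one line gives the rate $O(|x|^{-2})$ of
\cite[Th.~4.4]{AL} for exponentially light L\'evy measures (Corollary \ref{light}).

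\smallskip
\item[\; (2)]
\emph{Sharpness and sign.}
For regularly varying $\Phi$, Theorem \ref{sign} gives a matching lower bound if $\kappa\ge\frac d2$, which
contains the positivity result \cite[Th.~6.1]{AL}. If $\kappa<\frac d2$ and $\varphi$ is asymptotic to a power,
it gives the limit of $V(x)/\Phi(|x|^{-2})$, which changes sign at $\kappa=\frac{d-\alpha}{2}$.
\end{trivlist}
We do not revisit the other topics of \cite{AL}, such as the continuity of the potentials and their shape near
the origin.

Section 2 fixes the notation and the hypotheses. Section 3 contains the proof of the decay rates. Section 4,
which is not needed for that proof, deals with sharpness and sign.

\section{Bernstein functions of the Laplacian and their potentials}

\subsection{Bernstein functions and the heat kernel}
Throughout, $\mu$ is a non-zero Borel measure on $(0,\infty)$ with $\int(1\wedge t)\mu(dt)<\infty$, and
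$$
\Phi(u)=\int_{(0,\infty)}(1-e^{-tu})\,\mu(dt),\quad u\ge0 .
$$
Thus $\Phi$ is any non-zero Bernstein function without constant and linear terms. From
$1\wedge s\le2(1-e^{-s})$ we get
\begin{equation}\label{symbol}
\int_{(0,\infty)}(1\wedge tu)\,\mu(dt)\le2\Phi(u).
\end{equation}

Let $p_t(r)=(4\pi t)^{-d/2}e^{-r^2/(4t)}$, so that $e^{t\Delta}f(x)=\int_{\R^d}p_t(|x-y|)f(y)dy$, and write
$$
\D f(x)=f(x+h)-2f(x)+f(x-h).
$$
The measure $p_t(|h|)dh$ is a symmetric probability measure with second moment $2dt$. By its symmetry, for
bounded $f$,
\begin{equation}\label{second}
e^{t\Delta}f(x)-f(x)=\frac12\int_{\R^d}\D f(x)\,p_t(|h|)\,dh .
\end{equation}
For $c>0$ and $N\ge0$ the continuous function $s\mapsto s^{-N}p_s(c)$ tends to zero at both ends of
$(0,\infty)$, and so it is bounded. Hence
\begin{equation}\label{gauss}
p_t(cr)=r^{-d}p_{t/r^2}(c)\le C(d,c,N)\,r^{-d}\Big(\frac{t}{r^2}\Big)^N,\quad t,r>0 .
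\end{equation}

\subsection{The class of eigenfunctions}
Our hypotheses on $\varphi$ are the following.

\begin{assumption}\label{ass}
The function $\varphi:\R^d\to(0,\infty)$ is bounded and Borel measurable, and there exist $\kappa,K,M>0$ and
$c\in(0,1)$ such that for all $|x|\ge M$
\begin{enumerate}
\item $K^{-1}|x|^{-2\kappa}\le\varphi(x)\le K|x|^{-2\kappa}$;
\item $|\D\varphi(x)|\le K|x|^{-2\kappa-2}|h|^2$ whenever $|h|<c|x|$.
\end{enumerate}
\end{assumption}

\noindent
Here (1) is hypothesis (1) of \cite[Th.~4.3]{AL}, and (2) is the condition $\varphi\in\mathcal Z_c(\R^d)$
together with hypothesis (2) of that theorem. An example is $\varphi(x)=(1+|x|^2)^{-\kappa}$. We do not require
$\varphi\in L^2(\R^d)$, so resonances are included.

As in \cite{AL}, the potential is the function \eqref{Veq}. We check in Remark \ref{meaning} that this agrees
with the operator equation \eqref{eveq}. We write $A\lesssim B$ if $A\le CB$ for all large $|x|$, with $C$
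independent of $x$, $h$ and the time variable, and $A\asymp B$ if also $B\lesssim A$.

\section{Decay of the potentials at infinity}

\subsection{Decay rates for arbitrary L\'evy measures}
The main result is the following.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold, and let $w_\kappa$ be given by \eqref{weight}. Then for large $|x|$ the integral
in \eqref{Veq} converges absolutely and
$$
|V(x)|\le C\,\Phi(|x|^{-2})\,w_\kappa(|x|),
$$
with a constant $C$ independent of $\Phi$.
\end{thm}

\begin{proof}
Let $r=|x|$ be large. By \eqref{Veq} and \eqref{symbol} it is enough to prove that
\begin{equation}\label{heat}
|e^{t\Delta}\varphi(x)-\varphi(x)|\lesssim\varphi(x)\,w_\kappa(r)\Big(1\wedge\frac{t}{r^2}\Big),\quad t>0 .
\end{equation}
Write $\varphi=f+g$, where $f(y)=\varphi(y)1_{\{|y|<(1-c)r\}}$.

Consider $g$ first. If $|h|<cr$, then $\D g(x)=\D\varphi(x)$, to which Assumption \ref{ass} (2) applies. If
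$|h|\ge cr$, we use $|\D g(x)|\le4\sup g\lesssim r^{-2\kappa}$. Thus
$|\D g(x)|\lesssim r^{-2\kappa}(1\wedge|h|^2/r^2)$ for all $h$. Since $p_t(|h|)dh$ has mass $1$ and second moment
$2dt$, formula \eqref{second} gives
\begin{equation}\label{gpart}
|e^{t\Delta}g(x)-g(x)|\lesssim r^{-2\kappa}\Big(1\wedge\frac{t}{r^2}\Big).
\end{equation}

The function $f$ vanishes within distance $cr$ of $x$, and by Assumption \ref{ass} (1)
\begin{equation}\label{mass}
\|f\|_1\asymp\int_1^r\rho^{d-1-2\kappa}d\rho\asymp r^{d-2\kappa}w_\kappa(r).
\end{equation}
Hence by \eqref{gauss} with $N=0$ and $N=1$,
\begin{equation}\label{fpart}
0\le e^{t\Delta}f(x)-f(x)\le p_t(cr)\|f\|_1\lesssim r^{-2\kappa}w_\kappa(r)\Big(1\wedge\frac{t}{r^2}\Big).
\end{equation}
Adding \eqref{gpart} and \eqref{fpart} gives \eqref{heat}, because $w_\kappa(r)\ge1$ and
$r^{-2\kappa}\lesssim\varphi(x)$.
\end{proof}

\begin{rmk}\label{meaning}
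Suppose that \eqref{eveq} holds in the sense of distributions, that is, $V\varphi$ is locally integrable and
$\int V\varphi\psi\,dx=-\int\varphi\,\Phi(-\Delta)\psi\,dx$ for $\psi\in C_{\rm c}^\infty(\R^d)$. By
self-adjointness, this is the case for an $L^2$-eigenfunction. Then $V$ is given by \eqref{Veq} almost everywhere
outside a ball. Indeed, for $\psi$ supported outside a large ball,
$$
\int V\varphi\psi\,dx=\iint\varphi\,(e^{t\Delta}\psi-\psi)\,dx\,\mu(dt)
=\int\psi\int(e^{t\Delta}\varphi-\varphi)\,\mu(dt)\,dx .
$$
We used the symmetry of $e^{t\Delta}$ and, twice, Fubini's theorem. The latter is justified first by
$\|e^{t\Delta}\psi-\psi\|_1\le2\|\psi\|_1\wedge t\|\Delta\psi\|_1$, and then by \eqref{heat}. Also,
$|\D\varphi(x)|\le C(1\wedge|h|^2)$ for large $|x|$, so \eqref{second} and Fubini's theorem turn \eqref{Veq} into
the singular integral $\frac{1}{2\varphi(x)}\int\D\varphi(x)j(|h|)dh$ used in \cite{AL}, where
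$j(r)=\int p_t(r)\mu(dt)$.
\end{rmk}

\subsection{Regularly varying and exponentially light cases}
We now recover Theorems 4.3 and 4.4 of \cite{AL}, in this order.

\begin{cor}\label{regvar}
Let Assumption \ref{ass} hold, and suppose that $\Phi(u)\sim u^{\alpha/2}\ell(u)$ as $u\downarrow0$, with
$\alpha\in(0,2)$ and $\ell$ slowly varying at zero. Then \eqref{ALrates} holds.
\end{cor}

\begin{proof}
Insert $\Phi(|x|^{-2})\sim|x|^{-\alpha}\well(|x|^2)$ in Theorem \ref{main}.
\end{proof}

\begin{cor}\label{light}
Let Assumption \ref{ass} hold, and suppose that $\int_{(1,\infty)}t^{\kappa+1}\mu(dt)<\infty$. Then
$V(x)=O(|x|^{-2})$. In particular, this holds if $\mu$ has a density asymptotic to
$C_\mu t^{-1-\alpha/2}e^{-\eta t}$ as $t\to\infty$, with $\eta>0$.
\end{cor}

\begin{proof}
In \eqref{fpart} use instead $\|f\|_1\lesssim r^d$ and \eqref{gauss} with $N=\kappa+1$. Together with
\eqref{gpart} this gives $|e^{t\Delta}\varphi(x)-\varphi(x)|\lesssim r^{-2\kappa-2}(t+t^{\kappa+1})$. The
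function $t+t^{\kappa+1}$ is $\mu$-integrable, and $r^{-2\kappa}\lesssim\varphi(x)$.
\end{proof}

\section{Sharpness of the rates and sign of the potentials}

In this section $\Phi(u)\sim u^{\alpha/2}\ell(u)$ as $u\downarrow0$, with $\alpha\in(0,2)$ and $\ell$ slowly
varying at zero. We denote by
$$
\mu_\alpha(ds)=\frac{\alpha}{2\Gamma(1-\frac\alpha2)}\,s^{-1-\alpha/2}ds
$$
the L\'evy measure of $u^{\alpha/2}$.

\subsection{Passing to the fractional Laplacian}
We need two lemmas. The first follows Feller's proof of Karamata's theorem \cite[Sect.~XIII.5]{F}. It uses the
continuity theorem \cite[Sect.~XIII.1]{F}: if the Laplace transforms of probability measures on $[0,\infty)$
converge pointwise to that of a probability measure, then the measures converge to it weakly.

\begin{lem}\label{karamata}
Let $F_x$ be Borel functions on $(0,\infty)$ with $|F_x(s)|\lesssim1\wedge s$, which converge locally uniformly
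to a continuous function $F$ as $|x|\to\infty$. Then
$$
\lim_{|x|\to\infty}\frac{1}{\Phi(|x|^{-2})}\int F_x\Big(\frac{t}{|x|^2}\Big)\mu(dt)=\int F\,d\mu_\alpha .
$$
\end{lem}

\begin{proof}
Let $r=|x|$, and let $m_r$ be the image of the probability measure $(1-e^{-t/r^2})\mu(dt)/\Phi(r^{-2})$ under
$t\mapsto t/r^2$. For $\lambda>0$,
$$
\int e^{-\lambda s}m_r(ds)=\frac{\Phi((\lambda+1)r^{-2})-\Phi(\lambda r^{-2})}{\Phi(r^{-2})}
\longrightarrow(\lambda+1)^{\alpha/2}-\lambda^{\alpha/2},\quad r\to\infty .
$$
Hence $m_r$ converges weakly to the probability measure $m(ds)=(1-e^{-s})\mu_\alpha(ds)$, which has no atoms. Put
$G_x(s)=F_x(s)/(1-e^{-s})$ and $G(s)=F(s)/(1-e^{-s})$. The claim is that $\int G_x\,dm_r\to\int G\,dm$. This
holds for the integrals over $[\delta,1/\delta]$, where $G_x\to G$ uniformly. The functions $G_x$ are uniformly
bounded, so the remaining integrals are at most $Cm([\delta,1/\delta]^c)$ in the limit. It remains to let
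$\delta\downarrow0$.
\end{proof}

The second lemma is the classical formula for the fractional Laplacian of a power. We include a proof, in which
the power is written as a time integral of the heat kernel, as in \cite{BDK}. We use the convention
$1/\Gamma(0)=0$.

\begin{lem}\label{power}
Let $0<\kappa<\frac d2$, $v(y)=|y|^{-2\kappa}$ and $|z|=1$. Then
\begin{equation}\label{Lambda}
\int\big(e^{s\Delta}v(z)-1\big)\mu_\alpha(ds)=\Lambda:=
-\,\frac{2^\alpha\,\Gamma(\kappa+\frac\alpha2)\,\Gamma(\frac d2-\kappa)}
{\Gamma(\kappa)\,\Gamma(\frac{d-\alpha}{2}-\kappa)} .
\end{equation}
\end{lem}

\begin{proof}
For $b<\frac d2$ we have $\int_0^\infty\tau^{b-1}p_\tau(\rho)d\tau=A(b)\rho^{2b-d}$, where
$A(b)=\pi^{-d/2}4^{-b}\Gamma(\frac d2-b)$. With $a=\frac d2-\kappa>0$, the semigroup property then gives
$$
e^{s\Delta}v(z)-1=\frac{1}{A(a)}\int_0^\infty\big((\tau-s)^{a-1}1_{\{s<\tau\}}-\tau^{a-1}\big)p_\tau(1)\,d\tau .
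$$
The integral
$$
\gamma(a)=\int\big(1-(1-s)^{a-1}1_{\{s<1\}}\big)\mu_\alpha(ds)
$$
converges absolutely and is analytic for $\operatorname{Re}a>0$. By scaling and Fubini's theorem, the left-hand
side of \eqref{Lambda} equals $-\gamma(a)A(a-\frac\alpha2)/A(a)$, and
$A(a-\frac\alpha2)/A(a)=2^\alpha\Gamma(\kappa+\frac\alpha2)/\Gamma(\kappa)$. For $a>1$, integration by parts gives
$$
\gamma(a)=\frac{a-1}{\Gamma(1-\frac\alpha2)}\int_0^1(1-s)^{a-2}s^{-\alpha/2}ds
=\frac{\Gamma(a)}{\Gamma(a-\frac\alpha2)} .
$$
By analyticity, $\gamma(a)=\Gamma(a)/\Gamma(a-\frac\alpha2)$ for all $a>0$.
\end{proof}

\subsection{Lower bounds and sign at infinity}

\begin{thm}\label{sign}
Let Assumption \ref{ass} hold, and let $\Phi$ be as above.
\begin{enumerate}
\item If $\kappa\ge\frac d2$, then $V(x)\asymp\Phi(|x|^{-2})\,w_\kappa(|x|)$. In particular, $V(x)>0$ for large
$|x|$.
\item If $\kappa<\frac d2$ and $|x|^{2\kappa}\varphi(x)\to C_\varphi$ as $|x|\to\infty$, then
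$V(x)/\Phi(|x|^{-2})\to\Lambda$. In particular, for large $|x|$ we have $V(x)<0$ if $\kappa<\frac{d-\alpha}{2}$,
and $V(x)>0$ if $\kappa>\frac{d-\alpha}{2}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $r$, $f$ and $g$ be as in the proof of Theorem \ref{main}. The support of $f$ lies within distance $2r$
of $x$, so by \eqref{mass}
$$
e^{t\Delta}f(x)-f(x)\ge p_t(2r)\|f\|_1\gtrsim r^{-2\kappa}w_\kappa(r)\,p_{t/r^2}(2).
$$
Lemma \ref{karamata} with $F_x(s)=p_s(2)$ gives $\int p_{t/r^2}(2)\mu(dt)\gtrsim\Phi(r^{-2})$. Bounding the
contribution of $g$ by \eqref{gpart} and \eqref{symbol}, we find constants $C_1,C_2>0$ with
$$
V(x)\ge\big(C_1w_\kappa(r)-C_2\big)\Phi(r^{-2}).
$$
Since $w_\kappa(r)\to\infty$, this is the lower bound. The upper bound is Theorem \ref{main}.

\smallskip
\noindent
(2) Let $r=|x|$, $z=x/r$ and $\varphi_r(y)=r^{2\kappa}\varphi(ry)/C_\varphi$. By scaling,
$V(x)=\int F_x(t/r^2)\mu(dt)$ with
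$$
F_x(s)=\frac{e^{sr^2\Delta}\varphi(x)}{\varphi(x)}-1=\frac{e^{s\Delta}\varphi_r(z)}{\varphi_r(z)}-1,
$$
and $|F_x(s)|\lesssim1\wedge s$ by \eqref{heat}. Let $v(y)=|y|^{-2\kappa}$. Then $\varphi_r\le Cv$, and
$\varphi_r(y)\to v(y)$ for $y\ne0$. For $s\in[\delta,1/\delta]$ we have
$p_s(|z-y|)\le C_\delta e^{-\delta|y|^2/8}$, whence
$$
|e^{s\Delta}\varphi_r(z)-e^{s\Delta}v(z)|\le C_\delta\int_{\R^d}|\varphi_r(y)-v(y)|\,e^{-\delta|y|^2/8}dy .
$$
The right-hand side tends to zero by dominated convergence, as $2\kappa<d$. Also, $\varphi_r(z)\to1$ as
$|x|\to\infty$. Thus $F_x$ converges locally uniformly to $F(s)=e^{s\Delta}v(z)-1$, which is continuous and does
not depend on the unit vector $z$. Lemmas \ref{karamata} and \ref{power} now give the limit. Finally,
$\frac{d-\alpha}{2}-\kappa>-1$, so $\Lambda$ has the sign of $\kappa-\frac{d-\alpha}{2}$.
\end{proof}

\begin{rmk}
Part (1) is \cite[Th.~6.1]{AL} without the assumptions that $\Phi$ is complete and that $\varphi$ is radial and
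decreasing at infinity. In the situation of part (2), \cite[Ths.~6.2--6.3]{AL} give sufficient conditions for
either sign through the extrema of two auxiliary functions. Part (2) shows that the actual threshold is the one
seen in the examples of J\"ah and L\H orinczi for the fractional Laplacian. At $\kappa=\frac{d-\alpha}{2}$ it
gives only $V(x)=o(\Phi(|x|^{-2}))$, and we make no claim about the sign.
\end{rmk}

\end{document}
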